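\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\five}{\mathbf{5}}
\newcommand{\fb}{\bar{\mathbf{5}}}
\newcommand{\ten}{\mathbf{10}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\LARGE Froggatt-Nielsen to All Orders:}\\[3mm]
{\large Protected F-theory GUTs and a Compact Model for their Hypercharge Flux}\\[4mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
Krippendorf, Sch\"afer-Nameki and Wong found five Froggatt-Nielsen models with F-theoretic $U(1)$ charges, the exact MSSM spectrum and no hypercharge flux anomalies. In all five the singlet vevs regenerate dimension five proton decay, and we observe that their neutrino sectors also regenerate a large $\mu$-term. We show that both effects can be removed entirely. We construct a model with two $U(1)$s and two singlet vevs, within the same set of charges, in which the $\mu$-term, dimension four and five proton decay and all R-parity violation vanish to every order in the vevs, also in the presence of Majorana neutrino masses. For leptons of equal charge its $\fb$ sector is unique, for any number of $U(1)$s. A second model, with three $U(1)$s, has the same protection and also gives the Wolfenstein scaling of all three quark mixing angles. Finally, we construct a compact elliptic fourfold over $\PP^3$ which realizes the first $U(1)$ of these models, including the required net hypercharge flux on four differently charged matter curves. The remaining $U(1)$s are not realized geometrically.

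\tableofcontents

\section{Introduction and Overview}

Abelian symmetries have two tasks in an F-theory GUT. They should forbid the $\mu$-term and proton decay, and their breaking by singlet vevs should generate the flavor hierarchies through the Froggatt-Nielsen (FN) mechanism \cite{FN}. These tasks compete, as the vevs tend to bring back the forbidden couplings. If $SU(5)$ is broken by hypercharge flux \cite{BHV,DW}, the charges must in addition solve restrictive anomaly conditions \cite{DPhyper,Marsano,Palti}.

The most complete treatment that we know of is the survey by Krippendorf, Sch\"afer-Nameki and Wong \cite{KSW}, based on the classification of $U(1)$ charges in \cite{LSW}. It produced five FN-models with two $U(1)$s and the exact MSSM spectrum, called (Haba1,2) and (BaEnGo1,2,3). Several problems remained. All five models regenerate dimension five proton decay, and by the estimate in \cite{KSW} the best of them need $M_{SUSY}\geq 10^{-11}M_{GUT}$, which is of order $100$ TeV. Their textures give a Cabibbo angle of order $\ep^2$ instead of $\ep\approx 0.22$. No elliptic fibration was known for their charges, or for those of the preferred single $U(1)$ model I.1.4.a. We point out one more problem in section \ref{sec:sum}: the singlets used for neutrino masses generate a $\mu$-term close to the GUT scale.

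Our field theory tools are standard. Holomorphic zeros go back to \cite{LNS}. They were applied to the $\mu$-term in \cite{Nir,MNR} and appear in F-theory in \cite{DPFN,Gluing}. The relation between the $\mu$-term and Yukawa determinants is known from \cite{BR,Nir}, and matter parity as a remnant of a $U(1)$ from e.g.\ \cite{BILR,BPS}. The earlier FN-models from $E_8$ \cite{DPFN} need an R-parity imposed by hand and predate the quadratic anomaly of \cite{Palti}. What is new here is that complete protection is compatible with all the anomaly conditions and with the charges of \cite{LSW}.

On the geometric side there is a further difficulty. A globally trivial hypercharge flux integrates to zero on any matter curve whose class is pulled back from the base. As stressed in \cite{MPW}, the standard global constructions have only such curves. Net restrictions were obtained there in type IIB, from orientifold-odd classes. Hypercharge $G_4$-flux was constructed in \cite{BCV}, in a model where the net flux on the matter of each $U(1)$ charge vanishes. To our knowledge, section \ref{sec:geo} gives the first compact F-theory geometry with net hypercharge flux on curves distinguished by a Mordell-Weil $U(1)$.

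\subsection*{Overview of Results}

We keep the requirements of \cite{KSW}, reviewed in section \ref{sec:const}, and strengthen one of them. A model is called \emph{protected} if its Yukawa matrices have full rank and none of the dangerous couplings is generated by any number of singlet insertions. The results are as follows.
\begin{enumerate}
\item A protected model needs at least two singlet vevs. If the lepton doublets have equal charges, and the top and bottom Yukawas are present at leading order, its $\fb$ sector is unique for any number of $U(1)$s, and one $U(1)$ is not enough (section \ref{sec:solve}).
\item The model (Hol1) in (\ref{Hol1}) is protected. It has two $U(1)$s and two singlet vevs, and gives the same quark hierarchies as the models of \cite{KSW}.
\item The model (Hol2) in (\ref{Hol2}) is protected. It has three $U(1)$s and reproduces every mass ratio and quark mixing angle in (\ref{target}).
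\item Both models allow a seesaw mechanism with no further vevs, which preserves the protection (section \ref{sec:nu}).
\item The fourfold (\ref{Y}) realizes the charges and the hypercharge flux restrictions of I.1.4.a, which is the first $U(1)$ of (Hol1) and (Hol2) (section \ref{sec:geo}).
\end{enumerate}
All derivations are analytic. As in \cite{KSW}, we treat the singlet vevs as inputs and do not include instanton effects.

\section{Constraints}
\label{sec:const}

\subsection{Spectrum and Anomalies}

A curve $\ten_a$ with chirality $M_a$ and hypercharge flux $N_a$ carries $M_a$, $M_a-N_a$ and $M_a+N_a$ copies of $Q$, $\bar u$ and $\bar e$. A curve $\fb_i$ carries $M_i$ copies of $\bar d$ and $M_i+N_i$ copies of $L$. The Higgs curves $\fb_{H_u}$ and $\fb_{H_d}$ have $(M,N)=(0,-1)$ and $(0,1)$. In the main text we take three complete multiplets $\ten_A$, so $N_a=0$, as in all FN-models of \cite{KSW}.

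Charges are vectors with one entry for each $U(1)$. We write $t_A,\ell_I,d_I,h_d,h_u$ for the charges of $\ten_A, L_I,\bar d_I,\fb_{H_d},\fb_{H_u}$. The field $H_u$ therefore has charge $-h_u$. For the exact MSSM spectrum the remaining anomaly conditions, labelled as in \cite{KSW}, are
\begin{align}
\text{(A2.)}\qquad & \sum_I \ell_I+h_d=\sum_I d_I+h_u\,,\label{A2}\\
\text{(A3.)}\qquad & \sum_I \ell_I^\alpha\ell_I^\beta+h_d^\alpha h_d^\beta=\sum_I d_I^\alpha d_I^\beta+h_u^\alpha h_u^\beta\,.\label{A3}
\end{align}
Their general solution, also for $N_a\neq0$, is given in appendix \ref{app}.

\subsection{Dangerous Couplings}

The couplings to be avoided are
\be\label{couplings}
\begin{array}{llll}
\text{(C1.)} & \five_{H_u}\fb_{H_d} & \qquad\text{(C5.)} & \ten\,\ten\,\fb^\dagger\\
\text{(C2.)} & \ten\,\ten\,\ten\,\fb & \qquad\text{(C6.)} & \fb\,\fb_{H_d}\five_{H_u}\five_{H_u}\\
\text{(C3.)} & \fb\,\five_{H_u} & \qquad\text{(C7.)} & \fb_{H_d}\five_{H_u}^\dagger\ten\\
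\text{(C4.)} & \fb\,\fb\,\ten &&
\end{array}
\ee
where $\ten$ and $\fb$ run over all matter multiplets. (C5.) and (C7.) are K\"ahler potential terms, and the others belong to the superpotential.

Let $S_k$ be the singlets with a vev, and $s_k=\langle S_k\rangle/M_{GUT}$. Define
\be
\cC=\Big\{-\sum_k n_k\, q(S_k)\,:\ n_k\in\mathbb{Z}_{\geq0}\Big\}\,,\qquad
\Lambda=\Big\{\sum_k n_k\, q(S_k)\,:\ n_k\in\mathbb{Z}\Big\}\,.
\ee
The superpotential is a holomorphic power series in the $S_k$. A superpotential operator is thus generated if and only if its charge lies in $\cC$, and a K\"ahler operator if and only if its charge lies in $\Lambda$. A model is protected if $Y^u$, $Y^d$ and $Y^L$ have non-zero determinant and no operator in (\ref{couplings}) is generated.

\subsection{Flavor}

The target hierarchies at the GUT scale are those adopted in \cite{KSW},
\be\label{target}
\begin{gathered}
m_t:m_c:m_u\sim 1:\ep^4:\ep^8\,,\qquad m_b:m_s:m_d\sim 1:\ep^2:\ep^4\,,\\
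m_\tau:m_\mu:m_e\sim1:\ep^2:\ep^{4,5}\,,\qquad
(\theta_{12},\theta_{23},\theta_{13})\sim(\ep,\ep^2,\ep^3)\,.
\end{gathered}
\ee
The top Yukawa must be neutral, so $2t_3=h_u$. All allowed operators are taken to have generic $O(1)$ coefficients.

\subsection{F-theory $U(1)$ Charges}

For smooth rational sections, each $U(1)$ is of one of three types \cite{LSW}:
\be\label{F}
\begin{array}{l|l|l}
 & q_{\ten} & q_{\fb}\\\hline
I_5^{(01)} & -3,-2,\dots,3 & -3,-2,\dots,3\\
I_5^{(0|1)} & -12,-7,\dots,13 & -14,-9,\dots,11\\
I_5^{(0||1)} & -9,-4,\dots,11 & -13,-8,\dots,12
\end{array}
\ee
As in \cite{KSW}, for several $U(1)$s we allow all combinations of these. Singlets sit at intersections of matter curves, so their charges must be differences of two charges from (\ref{F}). One or both of these curves may have $M=N=0$, and we will say when such curves are needed.

\section{Protected Models with any Number of $U(1)$s}
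\label{sec:solve}

\subsection{A Sum Rule for the $\mu$-Term}
\label{sec:sum}

Every term in $\det Y^d$ multiplies operators of total charge $\sum t_A+\sum d_I+3h_d$. For $\det Y^L$ the same holds with $d_I$ replaced by $\ell_I$. If both determinants are non-zero, both charges lie in $\cC$, and (\ref{A2}) gives
\be\label{sum}
q_\mu\equiv h_d-h_u=\sum_I d_I-\sum_I\ell_I\ \in\Lambda\,.
\ee
Furthermore
\be\label{dim5}
q(\ten\,\ten\,\ten\,\fb)=q(\ten\,\ten\,\five_{H_u})+q(\ten\,\fb\,\fb_{H_d})-q_\mu\,.
\ee
No unbroken subgroup of the $U(1)$s can therefore forbid (C1.) or (C2.), and protection has to come from holomorphy. It requires
\be
q_\mu\notin\cC\qquad\text{and}\qquad -q_\mu\notin\cC\,.
\ee
With one singlet $\Lambda=\cC\cup(-\cC)$, so at least two singlets are necessary.

The five models of \cite{KSW} violate both conditions. There $q_\mu$ is $(20,20)$ or $(0,20)$. The lepton Yukawas use a singlet of charge $q_\mu/2$, which generates (C2.), as was noted in \cite{KSW}. The Weinberg operator in section 6 of \cite{KSW} uses a singlet of charge $-q_\mu/2$, with a vev $\kappa_1\geq0.1$ in units of $M_{GUT}$. Two insertions of it give $\mu\sim\kappa_1^2M_{GUT}$.

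\subsection{Models with One Lepton Curve}
\label{sec:unique}

Large lepton mixing is most simply explained if $\ell_1=\ell_2=\ell_3=\ell$ \cite{HMW}. We now determine the $\fb$ sector of all protected models of this kind with charges in (\ref{F}).

The conditions (\ref{A2}) and (\ref{A3}) are invariant under a common shift of all $\fb$ charges, so we may measure charges relative to $\ell$. If $h_d-\ell$ is neutral under some linear combination of the $U(1)$s, (\ref{A3}) says that a sum of four squares vanishes. Then $d_I-\ell$ and $h_u-\ell$ are neutral under it as well. These four vectors are thus multiples of $h_d-\ell$, which is non-zero because $q_\mu\neq0$. Write them as $k_1v,\dots,k_4v$ with coprime integers $k_j$. The anomaly conditions become
\be
h_d-\ell=k\,v\,,\qquad \sum_j k_j=k\,,\qquad \sum_jk_j^2=k^2\,,
\ee
and we choose the sign of $v$ so that $k>0$.

Consider a $U(1)$ under which $v$ is charged. Its $\fb$ charges in (\ref{F}) are equally spaced and span at most six steps. Since the $k_j$ are coprime, $v$ is an integer number of steps. Hence $0$, $k$ and the $k_j$ lie in an interval of length six.

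If all $k_j\geq0$, then $\sum_{i<j}k_ik_j=0$ forces $\{k_j\}=\{1,0,0,0\}$. In this case $h_u$ equals $h_d$ or $\ell$, and (C1.) or (C3.) is neutral. So some $k_j$ is negative, and $2\leq k\leq5$. For $k=4$ every representation of $16$ by four squares has even entries. For $k=5$ the smallest entry is $-1$. The other three have squares adding up to $24$, so they are $4,2,2$, which have the wrong sum. This leaves
\be
k=2:\ \{1,1,1,-1\}\,,\qquad\qquad k=3:\ \{2,2,0,-1\}\,.
\ee
If $h_u$ coincided with the charge of a matter $\fb$, (C5.) would have the charge of an up-type Yukawa. So $h_u$ corresponds to the entry $-1$. For $k=2$ we then have $d_1+d_2=\ell+h_d$, and $\bar u\bar d\bar d$ is generated along with the lepton Yukawas. The only possibility is
\be\label{line}
\ell=d_3=h_u+v\,,\qquad d_1=d_2=h_u+3v\,,\qquad h_d=h_u+4v\,.
\ee

Now require a neutral bottom Yukawa for $\ten_3$, in addition to $2t_3=h_u$, and set $\tau_A=t_A-t_3$. There are two cases.
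\begin{itemize}
\item[a)] The neutral coupling involves $\bar d_{1}$ and $\bar d_2$. Then $t_3=-7v/5$, which is the assignment in (BaEnGo1,2). Each $\bar e_A$ needs a Yukawa coupling, so $\tau_A-2v\in\cC$ for all $A$, and in particular $-2v\in\cC$. The operator $\ten_A\ten_3\ten_3\fb$ containing $\bar d_1$ has charge $\tau_A-4v\in\cC$. No such model is protected.
\item[b)] The neutral coupling involves $\bar d_3$. Then
\be\label{unique}
t_3=-v\,,\qquad (h_u,\ \ell=d_3,\ d_1=d_2,\ h_d)=(-2v,\,-v,\,v,\,2v)\,.
\ee
\end{itemize}
Hence (\ref{unique}) is the unique solution. For $v=1$ it is the model I.1.4.a of \cite{KSW}.

The $\ten$ sector is constrained too. Since $q_\mu=4v$, we need $2v\notin\cC$, which means $Y^d_{31}=Y^d_{32}=0$. Full rank of $Y^L$ and $Y^d$ then requires
\be\label{tau}
\tau_A\in\cC\,,\qquad \tau_A+2v\in\cC\,,\qquad A=1,2\,.
\ee
In particular $\tau_{1,2}\neq0$ and $2v\in\Lambda$. With a single $U(1)$, (\ref{F}) forces $v=1$ up to a sign, and $-2\leq\tau_A\leq4$. An odd $\tau_A$ gives $\Lambda=\mathbb{Z}$ and generates (C5.). The values $2$ and $4$ generate (C1.), and the value $-2$ gives $-q_\mu\in\cC$. At least two $U(1)$s are therefore needed.

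\section{Protected F-theoretic Froggatt-Nielsen Models}
\label{sec:models}

\subsection{Two $U(1)$s: the Model (Hol1)}

A minimal solution of (\ref{tau}) is $\tau_1=2\tau_2$, with $\tau_2$ linearly independent of $v$. With both $U(1)$s of type $I_5^{(01)}$ this gives
\be\label{Hol1}
\text{(Hol1)}:\qquad
\begin{array}{c||c|cc|c}
\text{Representation}&\text{Charge}&M&N&\text{Matter}\\\hline
\ten_1&(-1,2)&1&0&Q_1,\bar u_1,\bar e_1\\
\ten_2&(-1,1)&1&0&Q_2,\bar u_2,\bar e_2\\
\ten_3&(-1,0)&1&0&Q_3,\bar u_3,\bar e_3\\
\fb_{H_u}&(-2,0)&0&-1&H_u\\
\fb_{H_d}&(2,0)&0&1&H_d\\
\fb_1&(-1,0)&1&2&L_1,L_2,L_3,\bar d_3\\
\fb_2&(1,0)&2&-2&\bar d_1,\bar d_2
\end{array}
\ee
For the first $U(1)$ both sides of (\ref{A2}) equal $-1$, and both sides of (\ref{A3}) equal $7$. The second $U(1)$ does not enter. The two singlets with a vev are
\be
q(S_1)=(0,-1)\,,\qquad q(S_2)=(-2,-1)\,.
\ee
The first connects $\ten_3$ to $\ten_2$. The second connects $\fb_{H_u}$ to a curve $\fb_{(0,1)}$ with $M=N=0$, whose charge is also in (\ref{F}). We have
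\be\label{cone1}
\cC=\{(2m,n)\,:\ 0\leq m\leq n\}\,,
\ee
and an operator of charge $(2m,n)$ comes with the factor $s_1^{n-m}s_2^m$.

The charges of the dangerous couplings under the first $U(1)$ are
\be\label{first}
\begin{array}{c|c|c|c|c|c|c}
\text{C1}&\text{C2}&\text{C3}&\text{C4}&\text{C5}&\text{C6}&\text{C7}\\\hline
4&-4,-2&1,3&-3,-1,1&-3,-1&5,7&-1
\end{array}
\ee
Their absence to all orders follows in three steps.
\begin{itemize}
\item (C3.)--(C7.) have odd first charge, whereas all of $\Lambda$ has even first charge. The unbroken $\mathbb{Z}_2$ is matter parity, so R-parity violating operators of any dimension are absent.
\item (C2.) has negative first charge, which no element of $\cC$ has.
\item (C1.) has charge $(4,0)$, which is not in (\ref{cone1}).
\end{itemize}
The quark Yukawas, with rows labelled by $Q_A$, are
\be\label{Y1}
Y^u\sim\begin{pmatrix}s_1^4&s_1^3&s_1^2\\ s_1^3&s_1^2&s_1\\ s_1^2&s_1&1\end{pmatrix},\qquad
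Y^d\sim\begin{pmatrix}s_1s_2&s_1s_2&s_1^2\\ s_2&s_2&s_1\\ 0&0&1\end{pmatrix},
\ee
and each row of $Y^L$, labelled by $L_I$, scales as $(s_1^2,s_1,1)$. All three matrices have full rank, so (Hol1) is protected.

To find the masses, recall that the product of the $k$ largest singular values of a matrix is of the order of its largest $k\times k$ minor. For $s_1\sim s_2\sim\ep^2$ the largest minors are $(1,\ep^4,\ep^{12})$ for $Y^u$, and $(1,\ep^2,\ep^6)$ for $Y^d$ and $Y^L$. This gives all mass ratios in (\ref{target}). The mixing angles are $(\theta_{12},\theta_{23},\theta_{13})\sim(\ep^2,\ep^2,\ep^4)$, as in \cite{KSW}. Indeed (\ref{Y1}) is the texture of \cite{Haba} with two entries set to zero, and these only affect the scaling of the right-handed rotations.

\subsection{Three $U(1)$s: the Model (Hol2)}

The angles $\theta_{12}$ and $\theta_{13}$ can be corrected by moving the first generation $\fb$ to its own curve. We add a third $U(1)$, of type $I_5^{(0||1)}$:
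\be\label{Hol2}
\text{(Hol2)}:\qquad
\begin{array}{c||c|cc|c}
\text{Representation}&\text{Charge}&M&N&\text{Matter}\\\hline
\ten_A&(-1,3-A,1)&1&0&Q_A,\bar u_A,\bar e_A\\
\fb_{H_u}&(-2,0,2)&0&-1&H_u\\
\fb_{H_d}&(2,0,2)&0&1&H_d\\
\fb_1&(-1,0,2)&0&2&L_2,L_3\\
\fb_2&(1,0,2)&2&-2&\bar d_2,\bar d_3\\
\fb_3&(-1,1,-3)&1&0&L_1,\bar d_1
\end{array}
\ee
The four curves with $N\neq0$ differ from those of (Hol1) by a common shift, so the anomalies cancel. The singlets are
\be
\begin{array}{c|cccc}
&S_1&S_2&S_3&S_4\\\hline
\text{Charge}&(0,-1,0)&(-2,0,-5)&(0,0,-5)&(-2,-2,-5)\\
s_k&\ep^2&\ep&\ep&\ep^4
\end{array}
\ee
The last three connect $\fb_1$ or $\fb_2$ to curves $\fb_{(-1,0,-3)}$ and $\fb_{(-1,-2,-3)}$ with $M=N=0$.

The table (\ref{first}) still applies, and every element of $\cC$ again has even, non-negative first charge. This excludes (C2.)--(C7.). An element of $\cC$ with positive first charge also has positive third charge, so $q_\mu=(4,0,0)\notin\cC$. The matrix $Y^u$ is as in (\ref{Y1}), and
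\begin{align}
Y^d&\sim\begin{pmatrix}s_1^3&s_4&s_4\\ s_1^2&s_1s_2&s_1s_2\\ s_1&s_2&s_2\end{pmatrix}
\sim\ep\begin{pmatrix}\ep^5&\ep^3&\ep^3\\ \ep^3&\ep^2&\ep^2\\ \ep&1&1\end{pmatrix},\\
Y^L&\sim\begin{pmatrix}s_1^3&s_1^2&s_1\\ s_1^2s_3&s_1s_3&s_3\\ s_1^2s_3&s_1s_3&s_3\end{pmatrix}
\sim\ep\begin{pmatrix}\ep^5&\ep^3&\ep\\ \ep^4&\ep^2&1\\ \ep^4&\ep^2&1\end{pmatrix}.
\end{align}
Thus (Hol2) is protected. Omitting the overall factor $\ep$, the largest minors are $(1,\ep^2,\ep^6)$ for $Y^d$ and $(1,\ep^2,\ep^7)$ for $Y^L$. Hence
\be
m_b:m_s:m_d\sim1:\ep^2:\ep^4\,,\qquad m_\tau:m_\mu:m_e\sim1:\ep^2:\ep^5\,,\qquad m_b\sim m_\tau\,.
\ee
The left-handed $b$ quark points along the third column of $Y^d$, which is $(\ep^3,\ep^2,1)$. The $d$ quark points along the cross product of the last two columns, which scales as $(1,\ep,\ep^3)$. For $t$ and $u$ the corresponding vectors are $(\ep^4,\ep^2,1)$ and $(1,\ep^2,\ep^4)$. Therefore
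\be
V_{CKM}\sim\begin{pmatrix}1&\ep&\ep^3\\ \ep&1&\ep^2\\ \ep^3&\ep^2&1\end{pmatrix},
\ee
and all of (\ref{target}) is reproduced.

\subsection{K\"ahler Corrections and Supersymmetry Breaking}

Canonical normalization cannot create any of the operators (\ref{couplings}), since all their flavor components vanish and matter parity forbids mixing of $L$ with $H_d$. The kinetic mixing between $\ten_A$ and $\ten_B$ is of order $\ep^{2|A-B|}$. Between different matter $\fb$ curves it is of order $\ep^4$ in (Hol1) and $\ep^3$ in (Hol2). This fills the two zeros in (\ref{Y1}) at order $\ep^4$ and leaves the hierarchies unchanged.

As in \cite{KSW}, a weak scale $\mu$-term can come from the Giudice-Masiero coupling $X^\dagger H_uH_d/M_{GUT}$ \cite{GM}, with a spurion $X=\theta^2F_X$ of charge $q_\mu$ and $F_X/M_{GUT}\lesssim M_{SUSY}$. K\"ahler terms then also induce (C2.), with a coefficient
\be
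\delta^{(5)}\lesssim \frac{M_{SUSY}}{M_{GUT}^2}\,.
\ee
The proton lifetime bound used in \cite{KSW} is $\delta^{(5)}\leq16\pi^2M_{SUSY}/M_{GUT}^2$. It now holds for every value of $M_{SUSY}$.

\section{Lepton and Neutrino Flavor}
\label{sec:nu}

In (\ref{line}) the Weinberg operator $LLH_uH_u$ has charge $2v=q_\mu/2$. Generating it by singlet insertions would thus always generate the $\mu$-term. A seesaw avoids this, because integrating out right-handed neutrinos produces negative powers of the vevs in this one operator.

For (Hol1) we add three singlets $\nu_R$ of charge $(1,1)$. They connect $\fb_1$ to the same curve $\fb_{(0,1)}$ that was needed for $S_2$. The operators $LH_u\nu_R$ and $\nu_R\nu_R$ have charges $(2,1)$ and $(2,2)$, so
\be
W\supset s_2\,LH_u\nu_R+s_1s_2M_{GUT}\,\nu_R\nu_R\,,\qquad
M_\nu\sim\frac{s_2}{s_1}\,\frac{\langle H_u\rangle^2}{M_{GUT}}\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix}.
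\ee
Up to normalization, $Y^L$ and $M_\nu$ are the anarchic textures \cite{HMW} that were fitted to the lepton mixing angles for (BaEnGo1,2) in \cite{KSW}.

For (Hol2) we take three $\nu_R$ of charge $(1,0,10)=(0,0,7)-(-1,0,-3)$. The Dirac couplings are $s_1s_2$ for $L_1$ and $s_2s_3$ for $L_{2,3}$, and the Majorana masses are $s_2s_3^3M_{GUT}$. This gives the semi-anarchic texture \cite{AFM}
\be
M_\nu\sim\frac{s_2}{s_3}\,\frac{\langle H_u\rangle^2}{M_{GUT}}\begin{pmatrix}\ep^2&\ep&\ep\\ \ep&1&1\\ \ep&1&1\end{pmatrix}.
\ee
In both models the overall scale is about $1.5\times10^{-3}$ eV for $M_{GUT}=2\times10^{16}$ GeV. The atmospheric scale therefore needs a coefficient of about $1/30$ in the Majorana term, which the $U(1)$s do not explain.

It remains to check that the seesaw preserves the protection. The $\nu_R$ are odd under matter parity, which stays unbroken. A term linear in $\nu_R$ multiplies a gauge invariant, parity-odd operator of MSSM fields. The only such operator of degree less than three is $LH_u$. Every term obtained by integrating out $\nu_R$ contains at least two of these operators. The only new superpotential term of degree at most four is thus $(LH_u)^2$, and (C1.) and (C2.) remain absent.

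\section{Geometric Realization}
\label{sec:geo}

We now realize the solution (\ref{unique}) for a single $U(1)$. Its $\fb$ charges span four units, while the widest span in the geometries surveyed in \cite{KSW} is three. Moreover its four $\fb$ curves need $N=(-1,2,-2,1)$, so their classes cannot be pulled back from the base. The idea is to let the fiber contain a quadratic form whose determinant is the equation of the GUT surface. The form then factorizes on that surface only.

\subsection{The Elliptic Fibration}

Arrange the homogeneous coordinates of the base $\PP^3$ into a $2\times2$ matrix $\Phi$, and set
\be
z=\det\Phi\,,\qquad\gamma=\Phi_{12}-\Phi_{21}\,.
\ee
Let $[x_1:x_2:w]$ be coordinates on a $\PP^2$-bundle, where $x=(x_1,x_2)$ has base degree two and $w$ has base degree zero. The fourfold $Y$ is
\be\label{Y}
\begin{gathered}
(x^T\Phi x)\,y+z\,R=0\,,\\
y=\lambda\cdot x+c\,w\,,\qquad R=w\,p(x)+w^2\,x^T\Phi\rho+z^2g\,w^3\,.
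\end{gathered}
\ee
The coefficients are generic polynomials on $\PP^3$. Here $\lambda$ is a pair of linear forms, $c$ is a cubic, $\rho$ is a pair of cubics, $g$ is a quadric, and $p(x)$ is a binary quadratic form whose coefficients are quadrics. Each term has base degree $8=4+2+2$, so $Y$ is Calabi-Yau. It has the rational section $\sigma=\{w=\lambda\cdot x=0\}$. The fiber is a special case of the cubic in Raghuram's charge four model \cite{Raghuram}, which is a deformation of that in \cite{CKPT}. The tuning along $z=0$ is the new ingredient.

Consider first the region $z\neq0$, and write (\ref{Y}) as $(x^T\Phi x)(\lambda\cdot x)+wK=0$. As $p,\rho,g$ vary, the six coefficients of the conic $K$ take arbitrary values at any given point. By Bertini's theorem $Y$ is smooth there, except for the curve of conifold singularities $x^T\Phi x=\lambda\cdot x=w=K=0$, which is resolved by blowing up $\sigma$. Reducible cubics with a given non-zero restriction to $w=0$ depend on $1+3$ parameters, against six for $K$. So reducible fibers occur only in codimension two, and there is no non-abelian gauge group away from $z=0$.

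\subsection{Matter Curves}

The GUT surface $S=\{z=0\}$ is $\PP^1\times\PP^1$, parameterized by $\Phi=ab^T$. A class $(m,n)$ has degree $m$ in $a$ and $n$ in $b$. With $a^\perp=(-a_2,a_1)$ and $b^\perp=(-b_2,b_1)$ we have
\be
\gamma=b\cdot a^\perp=-a\cdot b^\perp\,,\qquad r\equiv b\cdot\rho\,,\qquad r\,a^\perp-\gamma\rho=(a\cdot\rho)\,b^\perp\,.
\ee
Near a point of $S$ we can write $\Phi=ab^T+zE$. Taking the determinant shows that $(a^\perp)^TE\,b^\perp=1$ on $S$.

Over $S$ the cubic splits into the three lines
\be
F_0:\ y=0\,,\qquad F_1:\ a\cdot x=0\,,\qquad F_4:\ b\cdot x=0\,.
\ee
The equation has multiplicity two along $x=z=0$, so the blow-up $x=ex'$, $z=ez'$ is crepant. In the patch $w=1$ the proper transform is
\be\label{blown}
\begin{gathered}
(a\cdot x')\big[(b\cdot x')\,y+rz'\big]+ez'\,\Psi=0\,,\\
\Psi=p(x')+x'^TE\,(y\,x'+z'\rho)+g\,z'^2\,.
\end{gathered}
\ee
At $e=0$ we have $y=c$, and there are two further components
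\be
F_2:\ a\cdot x'=0\,,\qquad F_3:\ c\,(b\cdot x')+rz'=0\,.
\ee
Wherever $c\gamma\neq0$, the curves $F_0,\dots,F_4$ form a reduced pentagon. The fiber is a split $I_5$, and the gauge group on $S$ is $SU(5)$.

For $c\gamma\neq0$ the total space is smooth at $F_1\cap F_2$ and $F_3\cap F_4$. Near each of the other three nodes it has the form $X_1X_2+zX_4=0$. Up to a unit, the value of $X_4$ at the node is that of $R$ or $\Psi$:
\be\label{nodes}
\begin{array}{lll}
F_0\cap F_1: & (x,w)=(c\,a^\perp,-\lambda\cdot a^\perp)\,, & R=-c^2P_{-2}P_{1}\,,\\
F_0\cap F_4: & (x,w)=(c\,b^\perp,-\lambda\cdot b^\perp)\,, & R=-c\,P_{2}P_{-1}\,,\\
F_2\cap F_3: & (x',z')=(r\,a^\perp,-c\gamma)\,, & \Psi=P_0\,,
\end{array}
\ee
where
\be\label{P}
\begin{gathered}
P_{-2}=\lambda\cdot a^\perp\,,\qquad P_{2}=\lambda\cdot b^\perp\,,\qquad P_1=p(a^\perp)\,,\\
P_{-1}=c\,p(b^\perp)+\gamma\, rP_2\,,\qquad P_0=r^2P_1+c\,r\,(a\cdot\rho)+g\,c^2\gamma^2\,.
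\end{gathered}
\ee
These five curves, together with $c=0$ and $\gamma=0$, are reduced and have no common components. Indeed $P_{\pm2}$, $P_1$ and $c$ are general sections of very ample bundles, and $\gamma=0$ is a smooth conic. As $\rho$ and $g$ vary, $P_{-1}$ and $P_0$ respectively move in linear systems with finite base locus.

For a split $I_5$ fiber the discriminant is $z^5P_{\ten}^4P_{\five}+O(z^6)$, where $P_{\ten}$ vanishes where the fiber is worse than nodal \cite{Tate}. The classes of $P_{\ten}$ and $P_{\five}$ are $c_1(\PP^3)|_S=(4,4)$ and $(8c_1(\PP^3)-5S)|_S=(22,22)$. Our cubic consists of three concurrent lines at $c=0$ and contains a double line at $\gamma=0$. By (\ref{nodes}), $P_{\five}$ vanishes on all the curves (\ref{P}). Comparing the classes, which are listed in table \ref{tab}, gives
\be
P_{\ten}=c\,\gamma\,,\qquad P_{\five}=P_{-2}P_{-1}P_0P_1P_2
\ee
up to constants. There are thus two ordinary $\ten$ curves and five ordinary $\fb$ curves.

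\begin{table}
\centering
\begin{tabular}{c|c|c|c|c}
Locus & Matter & Class & $N$ & Role in (\ref{Hol1})\\\hline\hline
$c$ & $\ten_{-1}$ & $(3,3)$ & $0$ & $\ten_A$\\
$\gamma$ & $\ten_{0}$ & $(1,1)$ & $0$ & --\\\hline
$P_{-2}$ & $\fb_{-2}$ & $(2,1)$ & $-1$ & $\fb_{H_u}$\\
$P_{-1}$ & $\fb_{-1}$ & $(5,7)$ & $2$ & $\fb_1$\\
$P_{0}$ & $\fb_{0}$ & $(10,10)$ & $0$ & --\\
$P_{1}$ & $\fb_{1}$ & $(4,2)$ & $-2$ & $\fb_2$\\
$P_{2}$ & $\fb_{2}$ & $(1,2)$ & $1$ & $\fb_{H_d}$
\end{tabular}
\caption{Matter curves of the fourfold (\ref{Y}), with their $U(1)$ charges, their classes on $S$ and the restriction $N$ of the hypercharge flux.}
\label{tab}
\end{table}

\subsection{$U(1)$ Charges}

Let $D_j$ be the divisor swept out by $F_j$, and $H$ the class of $w=0$. The class $3\sigma-H$ has degree zero on the generic fiber, so it defines an element of the Mordell-Weil group. Its degrees on $F_0,\dots,F_4$ are $(2,-1,0,0,-1)$. Up to a pullback from the base, its image under the Shioda map is therefore
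\be
\omega=3\sigma+D_0-H\,,\qquad \omega\cdot F_j=0\,.
\ee
The coefficients are integers, so the fiber type is $I_5^{(01)}$. A fibral curve $C$ has Dynkin labels $D_j\cdot C$, $j=1,\dots,4$, and $U(1)$ charge $\omega\cdot C$.

We use one fact about the conifold $X_1X_2+X_3X_4=0$. Each of the four divisors $\{X_i=X_j=0\}$, with $i\in\{1,2\}$ and $j\in\{3,4\}$, has degree $\pm1$ on the exceptional curve $C$ of a small resolution. Two of them that share a coordinate add up to a principal divisor, and so have opposite degrees. In each case $H\cdot C=0$.

\begin{itemize}
\item \emph{$P_{-2}P_1=0$.} The conifold is at $F_0\cap F_1$, with $X_1=a\cdot x$, $X_2=y$, $X_3=z$ and $X_4\propto R+y\,x^TEx$. We choose the resolution with $(D_0,\dots,D_4)\cdot C=(-1,1,0,0,0)$, which is a weight of $\five$. Over $P_1=0$ the section misses the node, so $\omega\cdot C=-1$. Over $P_{-2}=0$ it passes through the node and is locally $\{X_2=X_4=0\}$. Since $D_0=\{X_2=X_3=0\}$, we get $\sigma\cdot C=1$ and $\omega\cdot C=2$. The conjugate states are $\fb_1$ and $\fb_{-2}$.
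\item \emph{$P_{2}P_{-1}=0$.} The same argument at $F_0\cap F_4$ gives the degrees $(-1,0,0,0,1)$, a weight of $\fb$. The charge is $-1$ over $P_{-1}=0$ and $2$ over $P_2=0$.
\item \emph{$P_0=0$.} The node $F_2\cap F_3$ is disjoint from $\sigma$ and $D_0$, so the charge is $0$.
\item \emph{$c=0$.} In the patch $b\cdot x'=1$, (\ref{blown}) is a conifold with $X_1=a\cdot x'$, $X_2=y+rz'$, $X_3=z'$ and $X_4=e\Psi$. At its origin $\Psi=P_1/\gamma^2\neq0$. The divisors $D_0,D_1,D_2,D_3$ are cut out by $(X_2,X_3)$, $(X_1,X_3)$, $(X_1,X_4)$, $(X_2,X_4)$, while $D_4$ and $\sigma$ avoid the origin. The degrees are $(-1,1,-1,1,0)$, a weight of $\ten$, and $\omega\cdot C=-1$.
\item \emph{$\gamma=0$.} By (\ref{nodes}), $R\neq0$ where $F_0$ meets the double line. So $Y$ is smooth along $F_0$, and $\omega$ is Cartier along the whole cubic. Its degree is $3-2-1=0$ on $F_0$ and $0+1-1=0$ on the other line. Every curve in the resolved fiber is neutral.
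\end{itemize}
This establishes the charges in table \ref{tab}.

Anomaly cancellation gives an independent check. It requires the classes $\Sigma$ of the $\ten$ and $\fb$ curves to obey \cite{Park}
\be
\sum_aq_a\Sigma_a=\sum_iq_i\Sigma_i\,,\qquad 3\sum_aq_a^2\Sigma_a+\sum_iq_i^2\Sigma_i=-\pi_*(\omega^2)|_S\,,
\ee
where $\pi$ is the projection to the base. From table \ref{tab}, both sides of the first relation are $(-3,-3)$, and the left side of the second is $(30,30)$. In units of the hyperplane class, $\sigma^2$, $H^2$ and $D_0^2$ push forward to $-4$, $H\sigma$ to $-1$, and $D_0\sigma$ and $D_0H$ to $2$. Hence $\pi_*(\omega^2)=-36-4-4+12+6-4=-30$, as required.

\subsection{Hypercharge Flux}

We take the hypercharge flux to be $\mathcal{O}_S(1,-1)$. Both rulings of $S$ are lines in $\PP^3$, so the flux is globally trivial and $U(1)_Y$ stays massless. All cohomology groups of $\mathcal{O}_S(1,-1)$ and its dual vanish, and $h^{1,0}(S)=h^{2,0}(S)=0$, so there are no bulk exotics \cite{BHV,DW}. A lift to $G_4$ for surfaces of this determinantal form is given in \cite{BCV}. On a curve of class $(m,n)$ the flux has degree $N=n-m$, so that
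\be
(N_{H_u},N_{1},N_{2},N_{H_d})=(-1,2,-2,1)\,,
\ee
and $N=0$ on all other curves. These are exactly the values in (\ref{Hol1}) and (\ref{Hol2}).

We have analyzed the fibers in codimension one and two. In codimension three, the exceptional conic in (\ref{blown}) vanishes identically at the $21$ points $c=r=0$, where the fibration is not flat. Such points are common in $SU(5)\times U(1)$ models. In a related example they were found to give only higher order couplings \cite{AGM}, but we have not repeated that analysis here.

\section{Conclusions}

The anomaly conditions of hypercharge flux breaking allow FN-models in which no dangerous coupling is regenerated at any order. Two $U(1)$s and two singlet vevs, with charges in the F-theoretic range, suffice for this and also give quark, charged lepton and neutrino textures. The lower bound on $M_{SUSY}$ found in \cite{KSW} then disappears, and so does the large $\mu$-term from the neutrino sector. A third $U(1)$ gives all the hierarchies in (\ref{target}). For a single lepton curve and leading order top and bottom Yukawas, protection singles out the $\fb$ sector (\ref{unique}). We have realized its charges and hypercharge flux in a compact fourfold.

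These are not yet complete vacua. The sections that distinguish the three $\ten$ curves have not been constructed, and neither has the $G_4$-flux that induces the chiralities $M$ and the singlet spectrum. For (Hol1) the missing step in the fibration is specific. One needs a second section which splits the $\ten_{-1}$ curve into three components of charges $0,1,2$, and under which the four curves carrying hypercharge flux are neutral.

\appendix
\section{General Solution of the Anomaly Equations}
\label{app}

Appendix C of \cite{KSW} solves the anomaly equations for one $U(1)$ and one $\ten$ curve. Here we solve them for any number of either. Set
\be
X=(\ell_1,\ell_2,\ell_3,h_d)\,,\qquad X'=(d_1,d_2,d_3,h_u)\,,\qquad n=(1,1,1,1)\,,
\ee
with one pair $X^\alpha,X'^\alpha\in\mathbb{Q}^4$ for each $U(1)$. Equations (\ref{A2}) and (\ref{A3}) form a multi-dimensional Prouhet-Tarry-Escott problem of degree two \cite{AT}. They say that the families $(n,X^\alpha)$ and $(n,X'^\alpha)$ have the same Gram matrix. As the scalar product is positive definite, this defines an isometry between their spans, which extends to $\mathbb{Q}^4$ by Witt's theorem. The general solution is therefore
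\be\label{O}
X'^\alpha=O\,X^\alpha\,,\qquad O\,n=n\,,
\ee
with arbitrary $X^\alpha$ and a single rational orthogonal matrix $O$.

Now allow $N_a\neq0$. The hypercharges on a $\ten$ curve add up to $M_a-2(M_a-N_a)+(M_a+N_a)=3N_a$. On a $\fb$ curve they add up to $M_i-(M_i+N_i)=-N_i$. The conditions are thus\footnote{The second equation appears in \cite{KSW} with a relative plus sign. That is the form in \cite{Palti}, where $N$ counts doublets in the $\five$ rather than in the $\fb$. The sign plays no role when $N_a=0$.}
\be
\sum_iq_i^\alpha N_i+\sum_aq_a^\alpha N_a=0\,,\qquad
\sum_iq_i^\alpha q_i^\beta N_i-3\sum_aq_a^\alpha q_a^\beta N_a=0\,.
\ee
Absence of exotics means $|N_a|\leq M_a$, $\sum M_a=3$ and $\sum N_a=0$. So exactly two $\ten$ curves carry flux, with $N_a=\pm1$ and charges $t_\pm$. Append $t_-$ to $X$, $t_+$ to $X'$ and $-1/3$ to $n$, and use the scalar product $\mathrm{diag}(1,1,1,1,3)$. The conditions are again the equality of two Gram matrices, and (\ref{O}) is again the general solution.

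\end{document}
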